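\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainresult}{Main Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alice}{\mathsf{A}}
\newcommand{\bob}{\mathsf{B}}
\newcommand{\cc}{\mathsf{CC}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\xos}{\mathtt{XOS}}
\newcommand{\bxos}{\mathtt{BXOS}}
\newcommand{\tv}{\mathsf{TV}}
\newcommand{\is}{i_{\star}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{A Simple Separation of Truthful and Non-Truthful\\ Combinatorial Auctions}
\author{Claude}
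\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Assadi, Khandeparkar, Saxena, and Weinberg [STOC 2020] that truthful mechanisms for two XOS bidders and $m$ items need $\exp(\Omega(\eps^2 m))$ communication to obtain a $(\frac34-\frac1{240}+\eps)$-approximation. Our proof covers randomized mechanisms and simultaneous protocols in the same generality as theirs, and it improves $\frac1{240}$ to $\frac1{68}$.

In our hard instance, one bidder's clauses are read from a table of random signs, and the other's from the same table with one entry per row negated. The only outside result we need is Hoeffding's inequality. A special case of the instance shows that the ratio $\frac{23}{32}$ of Braverman, Mao, and Weinberg [SODA 2018] is optimal for estimating the welfare with a simultaneous protocol.
\end{abstract}

\tableofcontents
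\clearpage

\section{Introduction}

A seller wishes to divide $m$ items between two bidders, Alice and Bob, each of whom privately holds a value for every bundle. The aim is high \emph{welfare}, the total value that the bidders derive from their bundles. Valuations are too long to be sent in full, so the seller must use a protocol with little communication. If the bidders are strategic, the protocol must also be \emph{truthful}: its prices should remove any gain from misreporting. How much welfare does this second requirement cost?

For two bidders with XOS valuations, polynomial communication suffices for a $\frac34$-approximation if incentives are ignored~\cite{DS06,Fei09}. Assadi, Khandeparkar, Saxena, and Weinberg~\cite{AKSW20} proved that truthful mechanisms cannot beat $\frac34-\frac1{240}$ with polynomial communication, which was the first gap of this kind for combinatorial auctions. We give a simpler proof of their theorem, with a larger gap.

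\begin{mdframed}
\begin{mainresult}[Informal]
For two XOS bidders, a truthful mechanism needs exponential communication to guarantee any constant fraction of the optimal welfare above $\frac{25}{34}=\frac34-\frac1{68}$.
\end{mainresult}
\end{mdframed}

\paragraph{The Original Proof.} Dobzinski~\cite{Dob16} showed that a truthful mechanism for two XOS bidders can be turned into a \emph{simultaneous} protocol, where each bidder sends a single message without hearing from the other. Braverman, Mao, and Weinberg~\cite{BMW18} showed that such protocols cannot efficiently \emph{estimate} the optimal welfare to a ratio better than $\frac34-\frac1{108}$. Their instance hides one complementary pair of clauses among exponentially many overlapping ones. To make \emph{finding an allocation} hard,~\cite{AKSW20} overlay two correlated copies of this instance, and force the seller to learn which copy holds the complementary pair.

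Most of their work goes into making the copies fit together. The sets are drawn subject to exact intersection sizes with the cells of a four-set Venn diagram. This calls for lemmas on the marginals of such distributions, a concentration bound via negative correlation, separate calculations for the different cross terms, and a four-step resampling argument to show that the special clauses are hidden.

\paragraph{Brief Overview of Approach: One Flip per Row.} We replace the construction, and these steps disappear. Each item gets a row of two or four random signs, and a clause decides whether to contain the item by reading a random entry of the row. Bob's rows are Alice's rows with the entries read by one secret clause negated. The items are independent, so concentration is immediate. Each table is uniformly random on its own, so the secret clause is hidden. All overlaps, including the cross terms, come from one formula,~\eqref{eq:kappa} below.

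We keep the outer plan of the earlier proofs. The hidden complementary pair among positively correlated clauses is from~\cite{BMW18}. The use of two clause families with a random selector at each index, the exchange argument in Lemma~\ref{lem:decode}, and the closing appeal to the index problem are from~\cite{AKSW20}. Hiding a position as the difference of two uniformly random strings is familiar from private information retrieval~\cite{CGKS98}.

\subsection{Related Work}

\paragraph{Communication separations.} We know of no proof of the theorem of~\cite{AKSW20} besides the original one. Ron, Thomas, Weinberg, and Zhang~\cite{RTWZ24} obtain larger gaps, for two and for three bidders, by adding single-minded valuations to the domain. Dobzinski, Ron, and Vondr\'ak~\cite{DRV22} and Qiu~\cite{Qiu26} prove strong lower bounds for the narrower class of dominant-strategy mechanisms. Neither line of work applies to all truthful mechanisms on the XOS domain.

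\paragraph{Simultaneous protocols.} This model of auctions is due to Dobzinski, Nisan, and Oren~\cite{DNO14}. For two XOS bidders,~\cite{BMW18} give deterministic simultaneous protocols with polynomial communication and ratio $\frac{23}{32}-\eps$, both for allocation and for estimation. So the best deterministic ratio for allocation lies between $\frac{23}{32}\approx0.719$ and $\frac{25}{34}\approx 0.735$. For estimation, our construction closes the gap. For binary XOS bidders,~\cite{BMW18} also achieve $\frac34$ \emph{in expectation}. This is consistent with our lower bound, which concerns the probability of success.

\subsection{Roadmap}
Section~\ref{sec:problem} states the results and Section~\ref{sec:sketch} motivates the construction. The lower bound for simultaneous protocols is proved in Sections~\ref{sec:prelim}--\ref{sec:proof}. The appendices are optional. Appendix~\ref{app:reduction} proves Dobzinski's reduction, which~\cite{AKSW20} use as a black box, and Appendix~\ref{app:decision} gives the tight bound for estimation.

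\section{Problem Statement and Main Result}\label{sec:problem}

Let $M=[m]$ be the set of items, and write $\overline Z=M\setminus Z$. The class $\xos_m$ consists of the valuations $v:2^M\to\mathbb R_+$ that are maxima of additive functions with non-negative weights, called \emph{clauses}. The subclass $\bxos_m$ of \emph{binary} XOS valuations allows only the weights $0$ and $1$. There we view clauses as sets, so that $v(Z)=\max_C|C\cap Z|$. Given valuations $v^\alice$ for Alice and $v^\bob$ for Bob, let $\opt=\max_{Z\subseteq M}\,(v^\alice(Z)+v^\bob(\overline Z))$.

A deterministic \emph{protocol} is a two-party communication protocol in the usual sense, whose transcript determines disjoint bundles $O^\alice,O^\bob$ and a real price for each bidder.\footnote{In~\cite{AKSW20}, all messages pass through the seller. The seller has no input, so the bidders can simulate this. Marking the ends of messages costs a constant factor, which affects only the number $200$ in Theorem~\ref{thm:main}.} A randomized protocol is a distribution over deterministic ones. We use the following terms.

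\begin{itemize}
\item \textbf{Communication.} $\cc(\Pi)$ is the largest total number of bits sent in an execution of $\Pi$.
\item \textbf{Simultaneity.} In a \emph{simultaneous} protocol, each bidder sends one string, which depends only on that bidder's valuation and the shared randomness.
\item \textbf{Truthfulness.} A deterministic protocol is \emph{truthful} if, on every pair of valuations, neither bidder can increase their utility (value minus price) by acting according to another valuation in the class. A distribution over truthful protocols is \emph{universally truthful}.
\item \textbf{Approximation.} A protocol is \emph{$\alpha$-approximate with probability $p$} if, on every pair of valuations, $v^\alice(O^\alice)+v^\bob(O^\bob)\ge\alpha\cdot\opt$ with probability at least $p$.
\end{itemize}

\subsection{Formal Statement of the Main Result}

\begin{theorem}[Main Result]\label{thm:main}
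Let $\eps>0$ and $m\ge 200/\eps^2$. If a universally truthful protocol $\Pi$ for $\xos_m$ is $(\frac34-\frac1{68}+\eps)$-approximate with probability $\frac12+\exp(-\eps^2m/25)$, then
\[
\cc(\Pi)\ge\exp(\eps^2m/25).
\]
\end{theorem}

As in~\cite{AKSW20}, truthfulness enters only through Dobzinski's reduction. We use it in the following form, which is proved in Appendix~\ref{app:reduction}.

\begin{theorem}[after~\cite{Dob16}]\label{thm:reduction}
Let $\alpha,p,\gamma>0$, and let $\Pi$ be a universally truthful protocol for $\xos_m$ that is $\alpha$-approximate with probability $p$. Then some randomized simultaneous protocol $\Pi'$ for $\bxos_m$ is $(\alpha-\gamma)$-approximate with probability $p-\gamma$ and has $\cc(\Pi')\le4\,\cc(\Pi)$.
\end{theorem}

The body of the paper proves the following lower bound.

\begin{theorem}\label{thm:sim}
Let $\eps>0$ and $m\ge 20/\eps^2$. If a randomized simultaneous protocol $\Pi$ for $\bxos_m$ is $(\frac34-\frac1{68}+\eps)$-approximate with probability $\frac12+\exp(-\eps^2m/5)$, then
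\[
\cc(\Pi)\ge\exp(\eps^2m/5).
\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:sim} imply Theorems~2.1 and~2.3 of~\cite{AKSW20}, respectively. The latter has $\frac1{240}$, $10^{10}$, and $500$ where Theorem~\ref{thm:sim} has $\frac1{68}$, $20$, and $5$.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:reduction} and~\ref{thm:sim}]
Apply Theorem~\ref{thm:reduction} with $\gamma$ so small that $\Pi'$ is $(\frac34-\frac1{68}+\frac\eps2)$-approximate with probability $\frac12+\exp(-\eps^2m/20)$. Theorem~\ref{thm:sim}, applied with $\eps/2$, gives $4\,\cc(\Pi)\ge\exp(\eps^2m/20)\ge e^2\exp(\eps^2m/25)$.
\end{proof}

\section{Proof Sketch}\label{sec:sketch}

This section explains the choices in the construction. The proof does not depend on it.

\paragraph{Hiding a Complementary Pair.} If two random sets each contain an item with probability $\frac12$, and the two events have correlation $\kappa$, then their union contains the item with probability $(3-\kappa)/4$. We therefore want Alice's clauses to be positively correlated with Bob's, apart from one special clause on each side. The special clauses should be complements.

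Give each item a row of $q$ random signs, and let each clause read a random entry of every row. In Bob's copy, negate the entries read by the special clause. Two regular clauses read the same entry with probability $\frac1q$, and that entry was negated with probability $\frac1q$. Their correlation is thus $\frac1q(1-\frac2q)$. This is largest at $q=4$, where it equals $\frac18$, and it vanishes at $q=2$.

\paragraph{From Estimation to Allocation.} So far allocation is easy, since the seller can find the special clause by comparing the two tables. Following~\cite{AKSW20}, we let every clause come in two versions, $+$ and $-$, of which a bidder keeps one at random. The seller should then need to know which version of the special clause was kept.

Our version $-$ is version $+$ complemented on a set $R$ of items. When we compare opposite versions, correlations inside $R$ change sign. We use $q=2$ there, so that the change does not affect regular clauses, and we use $q=4$ on the remaining fraction $\lambda$ of the items. Regular clauses now have correlation $\lambda/8$. Opposite versions of the two special clauses have correlation $(1-\lambda)-\lambda$, which we need to be positive so that no allocation serves both versions. At $\lambda=\frac8{17}$ both numbers equal $\frac1{17}$, giving the ratio $(3-\frac1{17})/4=\frac{25}{34}$.

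\section{Technical Preliminaries}\label{sec:prelim}

We identify the signs $+,-$ with $1,-1$, and write $\triangle$ for symmetric difference.

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
If a random set $U\subseteq M$ contains each item independently with probability at most $\rho$, then $\Pr(|U|\ge(\rho+\eps)m)\le e^{-2\eps^2m}$ for every $\eps>0$.
\end{fact}

The total variation distance $\tv(P,Q)=\frac12\sum_y|P(y)-Q(y)|$ has two elementary properties that we use. First, $\tv(P\times P',Q\times Q')\le\tv(P,Q)+\tv(P',Q')$. Second, if a fair coin decides whether a sample is drawn from $P$ or from $Q$, then any guess of the coin from the sample is correct with probability at most $\frac12+\frac12\tv(P,Q)$.

We also need a form of the standard lower bound for the index problem (cf.~\cite{KNR99}): a short message says little about a typical bit of a random string.

\begin{lemma}\label{lem:index}
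Let $r$ be uniform in $\{\pm1\}^n$, and let $f$ be a function on $\{\pm1\}^n$ with at most $K$ values. Let $d_i$ be the total variation distance between the distributions of $f(r)$ given $r_i=1$ and given $r_i=-1$. Then $d:=\frac1n\sum_i d_i\le\sqrt{2\ln K/n}$.
\end{lemma}
\begin{proof}
For each value $y$ of $f$, let $g_i(y)\in\{\pm1\}$ be a more likely value of $r_i$ given $f(r)=y$. Then $d_i=\E[r_i\,g_i(f(r))]$, and so $nd=\E\langle r,g(f(r))\rangle$. By convexity,
\[
e^{nd^2}\le\E\,e^{d\langle r,g(f(r))\rangle}\le\sum_y\E\,e^{d\langle r,g(y)\rangle}\le K(\cosh d)^n\le Ke^{nd^2/2}.\qedhere
\]
\end{proof}

\section{The Construction}\label{sec:construction}

Fix $\eps>0$ and an integer $n$, to be chosen in Section~\ref{sec:proof}. Put $\alpha=\frac{25}{34}+\eps$.

\subsection{The Distribution \texorpdfstring{$\nu$}{nu}}

All random choices below are independent, except where a constraint is stated.

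\begin{mdframed}
\textbf{Sampling $(v^\alice,v^\bob)\sim\nu$:}
\begin{enumerate}[label=(\arabic*)]
\item For each item $z$, set $q_z=4$ with probability $\frac8{17}$, and $q_z=2$ otherwise. Draw a uniform \emph{row} $s_z\in\{\pm1\}^{q_z}$ and uniform \emph{pointers} $c_{z,1},\dots,c_{z,n}\in[q_z]$.
\item Draw a uniform index $\is\in[n]$. Let $t_z$ be $s_z$ with entry $c_{z,\is}$ negated.
\item Let $R=\{z:q_z=2\}$. For $i\in[n]$, define
\begin{align*}
A_i^+&=\{z: s_z(c_{z,i})=1\}, & A_i^-&=A_i^+\,\triangle\,R,\\
B_i^+&=\{z: t_z(c_{z,i})=1\}, & B_i^-&=B_i^+\,\triangle\,R.
\end{align*}
\item Draw a uniform sign $\theta$, and then uniform $r^\alice,r^\bob\in\{\pm1\}^n$ subject to $r^\alice_{\is}=r^\bob_{\is}=\theta$. For each $i\in[n]$, Alice gets the clause $A_i^{r^\alice_i}$ and Bob gets the clause $B_i^{r^\bob_i}$.
\end{enumerate}
\end{mdframed}

Write $\cA=(A_i^+,A_i^-)_{i\in[n]}$ and $\cB=(B_i^+,B_i^-)_{i\in[n]}$, and call $(\is,\cA,\cB)$ the \emph{layout}. Alice's clause $A_{\is}^\theta$ is the complement of Bob's clause $B_{\is}^\theta$, so $\opt=m$ always.

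\begin{observation}\label{obs:hidden}
The index $\is$ is independent of $\cA$. It is also independent of $\cB$.
\end{observation}
\begin{proof}
The list $\cA$ is determined by step~(1). Negating a given entry of a uniform row leaves it uniform. So, conditioned on any value of $\is$, the triple $(q,c,t)$ has the same distribution as $(q,c,s)$, and hence $\cB$ has the same distribution as $\cA$.
\end{proof}

\subsection{Unions of Clauses Are Small}

Call a pair $(A_i^\sigma,B_j^\tau)$ \emph{exceptional} if $\sigma=\tau$ and $\is\in\{i,j\}$. Call the layout \emph{typical} if $|A_i^\sigma\cup B_j^\tau|<\alpha m$ for every pair that is not exceptional.

\begin{lemma}\label{lem:typical}
The layout is typical with probability at least $1-4n^2e^{-2\eps^2m}$.
\end{lemma}
\begin{proof}
Condition on $\is$, which makes the items independent. By Fact~\ref{fact:hoeffding} and a union bound over at most $4n^2$ pairs, it suffices to show that $\Pr(z\in A_i^\sigma\cup B_j^\tau)\le\frac{25}{34}$ for each item $z$ and each non-exceptional pair. We drop the subscript $z$.

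Given $q$ and the pointers, the product $s(c_i)\,t(c_j)$ has mean $0$ if $c_i\ne c_j$. It equals $1$ if $c_i=c_j\ne c_{\is}$, and $-1$ if $c_i=c_j=c_{\is}$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_q:=\E[s(c_i)\,t(c_j)\mid q]=\Pr(c_i=c_j\mid q)-2\Pr(c_i=c_j=c_{\is}\mid q).
\end{equation}
Let $a=1$ if $z\in A_i^\sigma$ and $a=-1$ otherwise, and define $b$ in the same way from $B_j^\tau$. Then $(a,b)$ is $(s(c_i),t(c_j))$ if $q=4$, and $(\sigma s(c_i),\tau t(c_j))$ if $q=2$. So $\E[a]=\E[b]=0$ and $\E[ab]=\frac8{17}\kappa_4+\frac9{17}\sigma\tau\kappa_2$. For non-exceptional pairs, this evaluates as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $\kappa_q$ & $\kappa_4$ & $\kappa_2$ & $\E[ab]$\\
\midrule
$i,j,\is$ distinct & $1/q-2/q^2$ & $1/8$ & $0$ & $1/17$\\
$i=j\ne\is$ & $1-2/q$ & $1/2$ & $0$ & $4/17$\\
exactly one of $i,j$ is $\is$, and $\sigma\ne\tau$ & $-1/q$ & $-1/4$ & $-1/2$ & $5/34$\\
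$i=j=\is$, and $\sigma\ne\tau$ & $-1$ & $-1$ & $-1$ & $1/17$\\
\bottomrule
\end{tabular}
\end{center}
In every case $\E[ab]\ge\frac1{17}$, and so
\[
\Pr(z\in A_i^\sigma\cup B_j^\tau)=1-\frac{\E[(1-a)(1-b)]}4=\frac{3-\E[ab]}4\le\frac{25}{34}.\qedhere
\]
\end{proof}

\subsection{High Welfare Reveals \texorpdfstring{$\theta$}{theta}}

Say that a set $Z\subseteq M$ \emph{serves} the sign $\sigma$ if $|A_i^\sigma\cap Z|+|B_j^\sigma\cap\overline Z|\ge\alpha m$ for some $i,j\in[n]$. This depends only on $Z$ and the layout.

\begin{lemma}\label{lem:decode}
If the layout is typical and $v^\alice(Z)+v^\bob(\overline Z)\ge\alpha m$, then $Z$ serves $\theta$ and does not serve $-\theta$.
\end{lemma}
\begin{proof}
We use twice that $|A\cap Z|+|B\cap\overline Z|\le|A\cup B|$ for all sets $A,B$. First, the clauses attaining $v^\alice(Z)$ and $v^\bob(\overline Z)$ have a union of size at least $\alpha m$, so they form an exceptional pair. They have a common sign, and it is $\theta$ because one of them has index $\is$. Thus $Z$ serves $\theta$.

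Second, suppose that $Z$ serves $+$ through the indices $i,j$ and serves $-$ through $k,\ell$. Adding the two inequalities and exchanging Bob's terms gives
\[
2\alpha m\le\bigl(|A_i^+\cap Z|+|B_\ell^-\cap\overline Z|\bigr)+\bigl(|A_k^-\cap Z|+|B_j^+\cap\overline Z|\bigr)\le|A_i^+\cup B_\ell^-|+|A_k^-\cup B_j^+|.
\]
Neither pair on the right is exceptional, so the right side is below $2\alpha m$, a contradiction.
\end{proof}

\section{The Proof of Theorem~\ref{thm:sim}}\label{sec:proof}

It remains to show that short messages do not reveal $\theta$, even to someone who knows the layout.

\begin{lemma}\label{lem:guess}
Suppose that Alice's message is a function of $(\cA,r^\alice)$, that Bob's is a function of $(\cB,r^\bob)$, and that each takes at most $K$ values. Then any guess of $\theta$ from the layout and the two messages is correct with probability at most $\frac12+\sqrt{2\ln K/n}$.
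\end{lemma}
\begin{proof}
For fixed $\cA$, Alice's message is a function of $r^\alice$. Let $d^\alice_i(\cA)$, for $i\in[n]$, be the distances that Lemma~\ref{lem:index} associates with this function. Since $\is$ is uniform and independent of $\cA$ (Observation~\ref{obs:hidden}), that lemma gives $\E[d^\alice_{\is}(\cA)]\le\sqrt{2\ln K/n}$. The same holds for Bob's distances $d^\bob_i(\cB)$.

Now condition on the layout. The sign $\theta$ is still uniform. Given $\theta$, the strings $r^\alice$ and $r^\bob$ are independent, and each is uniform subject to having $\theta$ in position $\is$. So the pair of messages has a product distribution under each value of $\theta$, and these two distributions are at distance at most $d^\alice_{\is}(\cA)+d^\bob_{\is}(\cB)$. A guess is thus correct with probability at most $\frac12+\frac12\bigl(d^\alice_{\is}(\cA)+d^\bob_{\is}(\cB)\bigr)$. Averaging over the layout finishes the proof.
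\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $N=\exp(\eps^2m/5)\ge e^4>50$ and $n=\lceil N^4\rceil\le 2N^4$. Suppose that $\cc(\Pi)<N$. Fix a deterministic protocol in the support of $\Pi$, and run it on $(v^\alice,v^\bob)\sim\nu$. Each bidder has at most $2^{N+1}\le e^N$ possible messages.

Guess that $\theta$ is $+$ if Alice's bundle $O^\alice$ serves $+$, and that it is $-$ otherwise. This guess depends only on the layout and the messages. Since $O^\bob\subseteq\overline{O^\alice}$, Lemma~\ref{lem:decode} shows that it is correct whenever the layout is typical and the welfare is at least $\alpha m$. By Lemmas~\ref{lem:guess} and~\ref{lem:typical},
\begin{equation}\label{eq:final}
\Pr(\text{welfare}\ge\alpha m)\le\frac12+\sqrt{\frac{2N}{n}}+\frac{4n^2}{N^{10}}\le\frac12+\frac1N\left(\sqrt{\frac2N}+\frac{16}N\right)<\frac12+\frac1N.
\end{equation}
Averaging over the support gives the same bound for $\Pi$. As $\opt=m$ throughout $\nu$, the protocol $\Pi$ is not $\alpha$-approximate with probability $\frac12+\frac1N$.
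\end{proof}

\appendix

\section{From Truthful to Simultaneous Protocols}\label{app:reduction}

We prove Theorem~\ref{thm:reduction} to keep the paper self-contained. The argument is Dobzinski's~\cite{Dob16}: each bidder announces the menu of prices that the other bidder faces. We shorten the description of a menu, for which his bound on the XOS domain is $m(\cc(\Pi)+1)$ bits.

Fix a deterministic truthful protocol $\Pi_0$ for $\xos_m$. We write $v$ for Alice's valuations and $w$ for Bob's. Say that $v$ \emph{offers} $(T,\pi)$ if, for some $w$, Bob receives $T$ and pays $\pi$ on input $(v,w)$. By truthfulness, Bob always obtains an offer that maximizes $w(T)-\pi$. In particular, $v$ offers each bundle at no more than one price. The \emph{menu} of $v$ is the monotone function
\[
\mu_v(T)=\min\{\pi: v\text{ offers }(T',\pi)\text{ for some }T'\supseteq T\},\qquad\text{where }\min\emptyset=\infty.
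\]
As $w$ is monotone, Bob's bundle also maximizes $w(T)-\mu_v(T)$ over all $T\subseteq M$. These remarks and the next lemma hold equally with the bidders exchanged.

\begin{lemma}\label{lem:menu}
The valuations in any finite set $\cU\subseteq\xos_m$ can be given labels of at most $2\,\cc(\Pi_0)$ bits so that valuations with equal labels have equal menus.
\end{lemma}
\begin{proof}
Choose $H$ larger than the absolute value of every price offered by a member of $\cU$, and let $L=2mH$. For $v\in\cU$, the function $h_v=\min(\mu_v,H)$ determines $\mu_v$. Define a monotone valuation by $w_v(\emptyset)=0$ and $w_v(T)=L+h_v(T)$ for $T\neq\emptyset$. To see that it is XOS, take for each $T\ne\emptyset$ the clause that spreads $w_v(T)$ evenly over $T$. On a set $U\supseteq T$, this clause has value $w_v(T)\le w_v(U)$. On any other non-empty $U$, it has value at most $(1-\frac1m)(L+H)\le L-H\le w_v(U)$.

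Label $v$ by the transcripts on $(v,0)$ and $(v,w_v)$, and suppose that $v$ and $v'$ have the same label. A bidder with the zero valuation pays the lowest price on offer, so $\mu_v(\emptyset)=\mu_{v'}(\emptyset)$.

On $(v,w_v)$, Bob's utility is at most $L$, since a non-empty bundle $T$ costs at least $h_v(T)$ and the empty bundle costs at least $-H$. The inputs $(v,w_v)$ and $(v',w_{v'})$ have the same transcript, so by the rectangle property of protocols $(v',w_v)$ has it too. Bob's utility on $(v',w_v)$ is therefore at most $L$. By truthfulness, every offer $(T',\pi)$ of $v'$ satisfies $w_v(T')-\pi\le L$, and hence $h_v(T)\le\pi$ whenever $\emptyset\ne T\subseteq T'$. It follows that $h_v(T)\le h_{v'}(T)$ for all $T\ne\emptyset$. The reverse inequality holds by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
With shared randomness, draw $\Pi_0$ from $\Pi$. Independently, draw additive valuations $\eta^\alice,\eta^\bob$ whose $2m$ weights are independent and uniform on a set of $Q$ points in $[0,\gamma/m]$. Alice adds $\eta^\alice$ to her valuation and Bob adds $\eta^\bob$ to his. The results $v$ and $w$ lie in the finite sets $\cU=\bxos_m+\eta^\alice$ and $\cW=\bxos_m+\eta^\bob$, which are subsets of $\xos_m$. The bidders send their labels from Lemma~\ref{lem:menu}, using at most $4\,\cc(\Pi)$ bits in total. Let $Z$ be the union of Alice's bundles under $\Pi_0$ over all $(v',w')\in\cU\times\cW$ with these labels. The seller gives $Z$ to Alice and $\overline Z$ to Bob.

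A \emph{tie} for Bob is an equality $w'(T)-\mu_{v'}(T)=w'(T')-\mu_{v'}(T')>-\infty$ with $(v',w')\in\cU\times\cW$ and $T\ne T'$. Ties for Alice are defined symmetrically. Fix $T$, $T'$, and the two underlying members of $\bxos_m$. The menu $\mu_{v'}$ does not depend on $\eta^\bob$. So, by exposing last the weight in $\eta^\bob$ of an item of $T\triangle T'$, we see that this tie has probability at most $1/Q$. By a union bound, for $Q$ large enough in terms of $m$ and $\gamma$, with probability at least $1-\gamma$ neither bidder has a tie.

Suppose there are no ties. Then on $\cU\times\cW$, each bidder's bundle under $\Pi_0$ is determined by that bidder's valuation and the other's label. Let $(v',w')$ have the same labels as $(v,w)$. On input $(v',w)$, Alice gets the same bundle as on $(v',w')$, and Bob gets the same bundle as on $(v,w)$. These two bundles are therefore disjoint. Hence $\overline Z$ contains Bob's bundle on $(v,w)$, while $Z$ contains Alice's by definition.

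The added weights do not decrease $\opt$, and they contribute at most $\gamma$ to the welfare of any allocation. So with probability at least $p-\gamma$, the allocation $(Z,\overline Z)$ has welfare at least $\alpha\cdot\opt-\gamma$ under the original valuations. This is at least $(\alpha-\gamma)\opt$ if $\opt\ge1$. Otherwise $\opt=0$, and every allocation is optimal.
\end{proof}

\section{A Tight Bound for the Decision Problem}\label{app:decision}

Using only rows of length four improves the lower bound of~\cite{BMW18} for estimating the welfare from $\frac34-\frac1{108}$ to $\frac34-\frac1{32}=\frac{23}{32}$, matching their protocol.

\begin{theorem}
Let $0<\eps<\frac9{32}$ and $m\ge20/\eps^2$. If a randomized simultaneous protocol $\Pi$ for $\bxos_m$ distinguishes $\opt=m$ from $\opt<(\frac{23}{32}+\eps)m$ with probability at least $\frac12+\exp(-\eps^2m/5)$, then $\cc(\Pi)\ge\exp(\eps^2m/5)$.
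\end{theorem}
\begin{proof}
Take $N$ and $n$ as in Section~\ref{sec:proof}, and change $\nu$ in two ways. Set $q_z=4$ for all $z$. Give Alice the empty clause and the clauses $A_i^+$ with $r_i^\alice=1$, and give Bob the empty clause and the clauses $B_i^+$ with $r_i^\bob=1$. Observation~\ref{obs:hidden} and Lemma~\ref{lem:guess} hold with the same proofs.

If $\theta=1$, then $\opt=m$. If $\theta=-1$, then $\opt\le\max_{i,j\ne\is}|A_i^+\cup B_j^+|$. For these pairs,~\eqref{eq:kappa} gives $\kappa_4\ge\frac18$, so each item lies in the union with probability at most $(3-\frac18)/4=\frac{23}{32}$. By Fact~\ref{fact:hoeffding}, the maximum is below $(\frac{23}{32}+\eps)m$ except with probability $n^2/N^{10}$. Outside this event, a correct answer identifies $\theta$. So if $\cc(\Pi)<N$, then Lemma~\ref{lem:guess} and the calculation in~\eqref{eq:final} show that on some input satisfying the promise, $\Pi$ is correct with probability less than $\frac12+\frac1N$.
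\end{proof}

\end{document}
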